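\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fatH}{\widehat{\mathbb{H}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tlim}{\varprojlim_{Q\to M}}

\title{Equivariant Differential Cohomology for Arbitrary Lie Groups}
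\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kübel and Thom refined equivariant integral cohomology by Cartan cocycles and proved that, for a compact Lie group, the refinement lies in an exact hexagon. We treat arbitrary Lie groups. For every action we express the refinement as an inverse limit of groups of Cartan forms and obtain an exact hexagon, which has the original shape if the action is proper. Conversely, for each Lie group $G$ we construct a $G$-manifold $T$ such that the original hexagon holds for $M\times T$ only if $G$ acts properly on $M$. We also show that the hexagon determines the theory up to unique isomorphism. For compact groups this removes an axiom from Redden's characterization.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The degree of a smooth loop $c$ in the circle $\R/\Z$ is an integer, and it is also an integral:
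\[\deg c=\int_c dt.\]
One can read this formula equivariantly. The group $\Z$ acts on the line by translations, and the generator of $H^1_{\Z}(\R,\Z)$ is represented by the invariant form $dt$. If the line is collapsed to a point, the equivariant cohomology does not change, but no $1$-form is left to represent the generator. So whether an equivariant class can be refined by a differential form depends on the action, and not only on the group.

Differential cohomology, introduced by Jeff Cheeger and James Simons \cite{CS}, combines an integral class and a form representing it in one object. We determine how far its equivariant version extends beyond compact groups.

\subsection{Equivariant cohomology and the Cartan model}
Let a Lie group $G$ act on a manifold $M$. There is a natural map
\[\rho\colon H^*(\Omega_G(M),d_C)\to H^*_G(M,\C)\]
from the cohomology of the Cartan complex to Borel cohomology. It is bijective for compact groups by Henri Cartan's theorem \cite{Cartan}, but not in general (see, e.g., \cite{GPU}). Ezra Getzler \cite{Getzler} constructed a larger complex which computes $H_G^*(M,\C)$ for all groups. His result and the vanishing theorem of Marius Crainic \cite[Proposition 1]{Crainic} imply that $\rho$ is bijective for proper actions. We recall this known argument in Section \ref{sec:proper}.

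To reach the other actions, we test $M$ by simple $G$-manifolds. Fix a degree $n\geq1$, and call the total space $Q$ of a principal $G$-bundle \emph{thin} if the base has the homotopy type of a CW complex of dimension at most $n-1$. Section \ref{sec:thin} shows that the Cartan forms of $M$ and its cohomology in degree $n-1$ can be recovered from the equivariant maps $Q\to M$ with $Q$ thin. This combines two earlier ideas. Freed and Hopkins \cite{FH} and Redden \cite{Redden} test $M$ by principal bundles with connection, and Simons and Sullivan \cite{SS} restrict differential classes to open sets without cohomology in degree $n$.

\subsection{Equivariant differential cohomology}
Building on work of Kiyonori Gomi \cite{Gomi}, Andreas Kübel and Andreas Thom \cite{KT} define groups $\fatH^n_G(M,\Z)$ for every Lie group. Their main theorem places these groups in a hexagon when $G$ is compact. The model of Corbett Redden \cite{Redden}, which is used in \cite{DGR}, also assumes compactness. For general groups, equivariant differential characters of degree two are studied in \cite{FP}.

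We prove (Theorem \ref{thm:limit}) that for every Lie group and every action
\[\fatH^n_G(M,\Z)\cong\tlim \Omega^{n-1}_G(Q)\big/\Omega_G^{n-1}(Q)_{\Z},\]
where $Q$ is thin and the subscript $\Z$ denotes closed forms with integral class. With
\[\A^{n-1}_G(M)=\tlim\Omega^{n-1}_G(Q)\big/d_C\Omega^{n-2}_G(Q)\]
we obtain (Theorem \ref{thm:hexagon}) the commutative diagram
\begin{equation}\label{eq:hexagon}
\begin{tikzcd}[column sep=tiny]
&\A^{n-1}_G(M)\arrow{dr}{a}\arrow{rr}{d_C}&&\Omega^n_G(M)_\cl\arrow{dr}{\rho}&\\
H_G^{n-1}(M,\C)\arrow[hook]{ur}\arrow{dr}&&\fatH^n_G(M,\Z)\arrow{ur}{R}\arrow{dr}{I}&&H^n_G(M,\C)\\
&H^{n-1}_G(M,\C/\Z)\arrow[hook]{ur}{j}\arrow{rr}{-\beta}&&H^n_G(M,\Z)\arrow{ur}&
\end{tikzcd}
\end{equation}
with exact upper row, lower row and diagonals. That some hexagon exists is formal (compare \cite{BNV,KT}); the point is the description of its terms by Cartan forms. If the action is proper, then $\A^{n-1}_G(M)=\Omega^{n-1}_G(M)/d_C\Omega^{n-2}_G(M)$ and $I$ is surjective. This is the full conclusion of the theorem of Kübel and Thom, which we call the \emph{Cartan hexagon}.

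Properness is also necessary, in the following sense (Theorem \ref{thm:converse}). For every $G$ and $n$ there is a $G$-manifold $T^{(n)}$, independent of $M$, such that
\[G\text{ acts properly on }M\iff M\times T^{(n)}\text{ has the Cartan hexagon in degree }n.\]
Thus the proper actions form the largest class which has the Cartan hexagon and is closed under products with arbitrary $G$-manifolds. In particular, the Cartan hexagon holds for all $G$-manifolds if and only if $G$ is compact. The closest criterion we know is that of Baues and Kamishima \cite{BK}, who detect properness of groups of CR or conformal automorphisms by differentiable group cohomology.

\subsection{Uniqueness and characteristic classes}
Simons and Sullivan \cite{SS} showed that ordinary differential cohomology is determined by its hexagon (see also \cite{Stimpson} for non-equivariant axiomatics). For compact $G$, Redden \cite[Proposition 4.18]{Redden} proved uniqueness under a further axiom: every principal bundle with connection $P\to X$ has to induce a map from the equivariant theory of $P$ to the ordinary theory of $X$, compatible with the two hexagons. Theorem \ref{thm:unique} needs neither this axiom nor compactness, and it uses only one of the two diagonals.

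In Section \ref{sec:char} we apply the limit formula to construct differential characteristic classes of invariant connections for all groups and all actions. Section \ref{sec:examples} contains examples.

\section{Models for equivariant cohomology}

Manifolds and Lie groups are finite-dimensional, Hausdorff and second countable. Groups act from the left, and diagonally on products. Maps of $G$-manifolds are smooth and equivariant. Forms are complex valued; the proofs are the same over $\R$. We write $H^*_G(M,A)=H^*(EG\times_GM,A)$ and fix an integer $n\geq1$.

A $G$-manifold $P$ is called \emph{principal} if the action is free and proper. Then $\pi\colon P\to P/G$ is a principal bundle, and we identify $H_G^*(P,A)$ with $H^*(P/G,A)$. A $G$-manifold which maps to a proper one is proper, and one which maps to a principal one is principal.

\subsection{The Cartan model and Getzler's resolution}
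Give $\mathcal W^*(M)=S^*(\g^\vee)\otimes\Omega^*(M)$ the grading in which $\g^\vee$ has degree two, and the right action $(\omega\cdot g)(\xi)=g^*(\omega(\Ad_g\xi))$. The Cartan complex is $\Omega_G^*(M)=\mathcal W^*(M)^G$ with differential $d_C=d+\iota$, where $\iota$ contracts $\omega(\xi)$ with the fundamental vector field of $\xi$.

Let $C^{p,q}(M)$ be the space of smooth maps $G^p\to\mathcal W^q(M)$. Getzler's differential is $D=\bar d+(-1)^pd_C+\bar\iota$. Here
\begin{multline*}
(\bar df)(g_0,\dots,g_p)=f(g_1,\dots,g_p)+\sum_{i=1}^p(-1)^if(g_0,\dots,g_{i-1}g_i,\dots,g_p)\\
+(-1)^{p+1}f(g_0,\dots,g_{p-1})\cdot g_p,
\end{multline*}
and $\bar\iota$ is an operator of bidegree $(-1,2)$ whose formula we do not need.

\begin{theorem}[{\cite[Section 2]{Getzler}, \cite[Sections 2 and 3.3]{KT}}]\label{thm:Getzler}
For any Lie group $G$, the space $C^{p,q}(M)$ consists of the sections of a fine sheaf $\mathcal C^{p,q}$ on $G^p\times M$, and $(C^{\bullet,*}(M),D)$ is a complex which computes the simplicial \v Cech cohomology of $\mathcal C^{\bullet,*}$. The simplicial \v Cech cohomology of a constant sheaf $\underline A$ is $H^*_G(M,A)$, and the inclusion $\underline\C\subset\mathcal C^{\bullet,0}$ induces an isomorphism
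\[H^*_G(M,\C)\cong H^*(C^{\bullet,*}(M),D).\]
These identifications are natural in the pair $(G,M)$.
\end{theorem}

The inclusion $\Omega^*_G(M)\subset C^{0,*}(M)$ therefore induces the map $\rho$ of the introduction. For the trivial group it is the de Rham isomorphism. If $P$ is principal, naturality for $(G,P)\to(\{e\},P/G)$ gives
\begin{equation}\label{eq:basic}
\rho[\pi^*\eta]=[\eta]\qquad\text{for every closed form $\eta$ on $P/G$.}
\end{equation}
For a subgroup $\Lambda\subset\C$, let $\Omega^k_G(M)_\Lambda$ be the group of closed Cartan forms $\omega$ of degree $k$ such that $\rho[\omega]$ comes from $H^k_G(M,\Lambda)$. Equivalently, $\rho[\omega]$ vanishes in $H^k_G(M,\C/\Lambda)$.

\subsection{Proper actions}\label{sec:proper}
The contraction in the next proof is the one of \cite[Proposition 1]{Crainic}; see also \cite{AC}.

\begin{prop}\label{prop:proper}
If $G$ acts properly on $M$, then $\rho$ is bijective.
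\end{prop}
\begin{proof}
The quotient $M/G$ is locally compact, Hausdorff and paracompact. Choose compactly supported smooth functions $\psi_i\geq0$ on $M$ such that every orbit meets some $\{\psi_i>0\}$ and the images of the supports in $M/G$ form a locally finite family. Let $dg$ be a right Haar measure, $\psi=\sum\psi_i$ and $\phi=\psi/\int_Gg^*\psi\,dg$. Then $\int_Gg^*\phi\,dg=1$, and $\{g\mid gB\cap\supp\phi\neq\emptyset\}$ is compact for every compact $B\subset M$. Hence
\[(hf)(g_1,\dots,g_{p-1})=\int_G\big((gg_1\cdots g_{p-1})^*\phi\big)\,f(g,g_1,\dots,g_{p-1})\,dg\]
defines a map $h\colon C^{p,q}(M)\to C^{p-1,q}(M)$ for $p\geq1$. Substitute $gg_1$ for $g$ in the first term of $(\bar dhf)(g_1,\dots,g_p)$. Then all terms carry the same weight, and
\[(\bar dhf)(g_1,\dots,g_p)=\int_G\big((gg_1\cdots g_p)^*\phi\big)\big(f(g_1,\dots,g_p)-(\bar df)(g,g_1,\dots,g_p)\big)\,dg.\]
So $\bar dh+h\bar d=\id$ for $p\geq1$, and the $\bar d$-cohomology is $\Omega_G^*(M)$, concentrated in $p=0$. The filtration by $q$ is finite in each total degree and has associated graded differential $\bar d$. Thus $\Omega^*_G(M)\to C^{\bullet,*}(M)$ is a quasi-isomorphism.
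\end{proof}

By \eqref{eq:basic}, it follows that $\pi^*\colon\Omega^*(P/G)\to\Omega^*_G(P)$ is a quasi-isomorphism for every principal $P$.

\subsection{Finite-dimensional approximations}
A general Lie group need not be linear, so we replace Stiefel manifolds by the following standard construction.

\begin{lemma}\label{lem:approx}
For every $r\geq1$ there is an $r$-connected principal $G$-manifold $E$, and there is a manifold $Z$ with an $(r+1)$-connected map $Z\to K(\Z,n)$.
\end{lemma}
\begin{proof}
The spaces $BG$ and $K(\Z,n)$ are connected and have countable homotopy groups. So each receives an $(r+1)$-connected map from a countable CW complex of finite dimension. Such a complex is homotopy equivalent to a countable, locally finite simplicial complex of finite dimension \cite[Theorem 13]{Whitehead}, hence to an open regular neighborhood of that complex in a Euclidean space. This gives $Z$. In the case of $BG$, let $E$ be the pullback of $EG$. It is the homotopy fiber of an $(r+1)$-connected map, and every topological principal $G$-bundle over a manifold is isomorphic to a smooth one \cite{MW}.
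\end{proof}

For any $G$-manifold $M$, the product $E\times M$ is principal. The projection $\pr\colon E\times M\to M$ induces a fibration of Borel constructions with fiber $E$, so
\begin{equation}\label{eq:approx}
\pr^*\colon H^k_G(M,A)\xrightarrow{\ \cong\ }H^k((E\times M)/G,A)\qquad\text{for }k\leq r.
\end{equation}
By Section \ref{sec:proper}, for every closed $\omega\in\Omega^k_G(M)$ there are a closed form $\eta$ on $(E\times M)/G$ and a Cartan form $\gamma$ on $E\times M$ with
\begin{equation}\label{eq:decomp}
\pr^*\omega=\pi^*\eta+d_C\gamma,\qquad\text{and then}\qquad\pr^*\rho[\omega]=[\eta].
\end{equation}
In particular, $\rho$ is the only natural map satisfying \eqref{eq:basic}. For compact $G$ it is therefore the usual equivariant de Rham isomorphism.

\subsection{Thin \texorpdfstring{$G$}{G}-manifolds}\label{sec:thin}
\begin{defn}
A principal $G$-manifold $Q$ is \emph{thin} if $Q/G$ is homotopy equivalent to a CW complex of dimension at most $n-1$. For a contravariant functor $F$ to abelian groups, $\tlim F(Q)$ is the group of families $x_f\in F(Q)$, indexed by the maps $f\colon Q\to M$ with $Q$ thin, such that $x_{f\circ u}=u^*x_f$ for every map $u\colon Q'\to Q$ of thin $G$-manifolds.
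\end{defn}

Pulling back defines a map $F(M)\to\tlim F(Q)$.

\begin{lemma}\label{lem:forms}
For all $M$ and $k$, the map $\Omega^k_G(M)\to\tlim\Omega^k_G(Q)$ is bijective. The same holds for closed forms.
\end{lemma}
\begin{proof}
Let $(\omega_f)$ be a compatible family. If $P$ is principal, the preimages of contractible open subsets of $P/G$ are thin, and every invariant open subset of $P$ is a union of such sets. By gluing, the family extends uniquely to a compatible family indexed by all maps from principal $G$-manifolds to $M$.

Let $G$ act on $P_0=G\times M$ through the first factor only. The action map $m\colon P_0\to M$ is an equivariant surjective submersion with the non-equivariant section $s(x)=(e,x)$. Put $\omega=s^*\omega_m\in\mathcal W^k(M)$. For any $f\colon P\to M$ with $P$ principal, the fiber product $P\times_MP_0$ is a principal $G$-manifold. So $\omega_f$ and $\omega_m$ have the same pullback to it. Pulling back further along $(\id,s\circ f)\colon P\to P\times_MP_0$ gives $\omega_f=f^*\omega$. In particular $\omega_m=m^*\omega$. Since $m^*$ is injective and equivariant, $\omega$ is invariant and unique, and it is closed if $\omega_m$ is.
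\end{proof}

The following notation is used in the next lemma and again in Lemma \ref{lem:periods}. Choose an $n$-connected $E$ as in Lemma \ref{lem:approx}, put $P=E\times M$ and $X=P/G$, and triangulate $X$ smoothly. For a subcomplex $L$, let $\St(L)$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the simplices of $L$. This open set deformation retracts onto $L$. For the $(n-1)$-skeleton $X^{n-1}$ and an $n$-simplex $\sigma$ put
\[U=\St(X^{n-1}),\qquad V_\sigma=\St(\sigma),\qquad W_\sigma=\St(\partial\sigma)\subset U\cap V_\sigma.\]
If $O$ is one of these sets, then $P_O=\pi^{-1}(O)$ is thin. We write $x_O$ for the value of a family $(x_f)$ on $\pr\colon P_O\to M$.

\begin{lemma}\label{lem:cohomology}
For every $M$ and every abelian group $A$, the map
\[H^{n-1}_G(M,A)\to\tlim H^{n-1}_G(Q,A)\]
is bijective.
\end{lemma}
\begin{proof}
By simplicial cohomology, $H^{n-1}(X,A)\to H^{n-1}(U,A)$ is injective, and its image consists of the classes which vanish on all the cycles $\partial\sigma$. Together with \eqref{eq:approx} this proves injectivity.

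Let $(c_f)$ be a compatible family. The classes $c_U$ and $c_{V_\sigma}$ agree on $W_\sigma$, and $\partial\sigma$ bounds in $V_\sigma$. So $c_U$ vanishes on every $\partial\sigma$ and comes from a class in $H^{n-1}_G(M,A)$. Subtracting that class, we may assume $c_U=0$. We have to show $c_f=0$ for every $f\colon Q\to M$.

The bundle $(E\times Q)/G\to Q/G$ has an $n$-connected fiber, so by thinness it has a section, which we may take smooth. This is a map $Q\to E$, and it lifts $f$ to $P$. By cellular and smooth approximation, the induced map $Q/G\to X$ is smoothly homotopic to a map into $U$. Parallel transport in $P$ lifts the homotopy. We obtain a map $H\colon\R\times Q\to M$, with trivial action on $\R$, such that $H\circ i_0=f$ and $H\circ i_1$ factors through $P_U\to M$. Here $i_t$ is the inclusion at $t$. Since $\R\times Q$ is again thin,
\[c_f=i_0^*c_H=i_1^*c_H=c_{H\circ i_1}=0.\qedhere\]
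\end{proof}

\section{The hexagon of equivariant differential cohomology}

We first extract two properties from the definition of Kübel and Thom. These properties alone imply the limit formula, from which the hexagon and its uniqueness follow. The converse is proved last.

\subsection{The definition by Kübel and Thom}
We allow any subgroup $\Lambda\subset\C$ as coefficients, because $\Lambda=0$ will give the upper left corner of \eqref{eq:hexagon}.

\begin{defn}[{\cite[Section 3.3]{KT} for $\Lambda=\Z$}]
The group $\fatH^n_G(M,\Lambda)$ is the $n$-th simplicial \v Cech cohomology of
\[\mathcal D_\Lambda=\Cone\big(\underline\Lambda\oplus\mathcal C^{\bullet,\geq n}\to\mathcal C^{\bullet,*},\ (z,\omega)\mapsto\omega-z\big)[-1].\]
\end{defn}

Write $D$ also for the total \v Cech differential. A class is represented by a triple $(z,\omega,h)$ in which $z$ and $\omega$ are cocycles of degree $n$ and $Dh=\omega-z$. The complex $\mathcal C^{\bullet,\geq n}$ has no cochains of degree less than $n$, and its cocycles of degree $n$ are the closed Cartan forms. The structure maps are
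\begin{gather*}
I[z,\omega,h]=[z],\qquad R[z,\omega,h]=\omega,\\
a(\alpha)=[0,d_C\alpha,\alpha],\qquad j[h\bmod\Lambda]=[-Dh,0,h].
\end{gather*}
Here $\alpha\in\Omega^{n-1}_G(M)$, and in the last formula $h$ is a cochain of $\underline\C$ which is closed modulo $\Lambda$.

\begin{defn}\label{def:extension}
Let $\mathcal M$ be a full subcategory of the $G$-manifolds which contains the principal ones, for instance that of all or of all proper $G$-manifolds. A \emph{differential extension} on $\mathcal M$ with coefficients in $\Lambda$ is a contravariant functor $F$ to abelian groups with natural homomorphisms $j$, $R$ and $a\colon\Omega_G^{n-1}\to F$ such that:
\begin{enumerate}
\item[(E1)] The sequence $0\to H^{n-1}_G(M,\C/\Lambda)\xrightarrow{j}F(M)\xrightarrow{R}\Omega^n_G(M)_\Lambda\to0$ is exact.
\item[(E2)] $R\circ a=d_C$, and $a(\alpha)=j(\rho[\alpha]\bmod\Lambda)$ whenever $d_C\alpha=0$.
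\end{enumerate}
\end{defn}

For the trivial group these are the conditions of \cite[Corollary 1.1]{SS}.

\begin{lemma}\label{lem:KT}
For every Lie group $G$, the functor $\fatH^n_G(-,\Lambda)$ is a differential extension on all $G$-manifolds.
\end{lemma}
\begin{proof}
Consider the short exact sequence
\[0\to\Cone(\underline\Lambda\to\mathcal C^{\bullet,*})[-1]\to\mathcal D_\Lambda\to\mathcal C^{\bullet,\geq n}\to0.\]
By Theorem \ref{thm:Getzler}, the left term has cohomology $H_G^{*-1}(M,\C/\Lambda)$. The right term has cohomology $0$ in degree $n-1$ and $\Omega^n_G(M)_\cl$ in degree $n$. Up to sign, the connecting map sends $\omega$ to $\rho[\omega]\bmod\Lambda$. This proves (E1). The equality $R\circ a=d_C$ is immediate. A closed $\alpha$ is cohomologous to a cocycle $h$ of $\underline\C$ representing $\rho[\alpha]$, and then $[0,0,\alpha]=[0,0,h]$. This proves (E2).
\end{proof}

\subsection{A description by Cartan forms}
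Put
\[\overline\Omega_\Lambda(M)=\Omega^{n-1}_G(M)/\Omega^{n-1}_G(M)_\Lambda,\qquad L_\Lambda(M)=\tlim\overline\Omega_\Lambda(Q).\]
If $Q$ is thin, then $H^n_G(Q,\Lambda)$ and $H^n_G(Q,\C)$ vanish and $\rho$ is bijective. This gives a natural exact sequence
\begin{equation}\label{eq:thin}
0\to H^{n-1}_G(Q,\C/\Lambda)\to\overline\Omega_\Lambda(Q)\xrightarrow{d_C}\Omega^n_G(Q)_\cl\to0,
\end{equation}
in which $\Omega^n_G(Q)_\cl=\Omega^n_G(Q)_\Lambda$. Inverse limits are left exact. By Lemmas \ref{lem:forms} and \ref{lem:cohomology}, we obtain for every $M$ the exact sequence
\begin{equation}\label{eq:L}
0\to H^{n-1}_G(M,\C/\Lambda)\to L_\Lambda(M)\xrightarrow{d_C}\Omega^n_G(M)_\cl.
\end{equation}

\begin{lemma}\label{lem:periods}
The last map in \eqref{eq:L} takes values in $\Omega^n_G(M)_\Lambda$.
\end{lemma}
\begin{proof}
Let the forms $\alpha_f$ represent an element of $L_\Lambda(M)$ with image $\omega$, so that $d_C\alpha_f=f^*\omega$. Use the notation introduced before Lemma \ref{lem:cohomology}, and write $\pr^*\omega=\pi^*\eta+d_C\gamma$ as in \eqref{eq:decomp}.

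Let $O$ be $U$ or some $V_\sigma$. As $H^n(O,\C)=0$, we have $\eta|_O=d\theta$ for some $\theta$. The form $\alpha_O-\gamma-\pi^*\theta$ on $P_O$ is closed, hence cohomologous to the pullback of a closed form on $O$. Adding that form to $\theta$ gives $\theta_O\in\Omega^{n-1}(O)$ with
\[d\theta_O=\eta|_O,\qquad\pi^*\theta_O\equiv\alpha_O-\gamma\pmod{d_C\Omega^{n-2}_G(P_O)}.\]
Over $W_\sigma$, the forms $\alpha_U$ and $\alpha_{V_\sigma}$ agree in $\overline\Omega_\Lambda$. By \eqref{eq:basic}, the closed form $\theta_U-\theta_{V_\sigma}$ on $W_\sigma$ has periods in $\Lambda$. Stokes' theorem yields
\[\int_\sigma\eta=\int_{\partial\sigma}\theta_{V_\sigma}\equiv\int_{\partial\sigma}\theta_U\pmod\Lambda\]
for every $n$-simplex $\sigma$. So modulo $\Lambda$, the simplicial cocycle of $\eta$ is the coboundary of the simplicial cochain of $\theta_U$. Thus $[\eta]=\pr^*\rho[\omega]$ vanishes in $H^n(X,\C/\Lambda)$, and \eqref{eq:approx} gives the claim.
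\end{proof}

\begin{theorem}\label{thm:limit}
Let $F$ be a differential extension on $\mathcal M$ with coefficients in $\Lambda$, for example $\fatH^n_G(-,\Lambda)$. Then $a$ induces an isomorphism $\overline\Omega_\Lambda(Q)\to F(Q)$ for thin $Q$, and
\[\Psi_F\colon F(M)\to L_\Lambda(M),\qquad x\mapsto(a^{-1}f^*x)_f,\]
is an isomorphism for every $M$ in $\mathcal M$. It carries $j$ and $R$ to the maps of \eqref{eq:L}, and $a(\alpha)$ to $(f^*\alpha)_f$.
\end{theorem}
\begin{proof}
By (E2), the map $a$ factors through $\overline\Omega_\Lambda$ and defines a morphism from \eqref{eq:thin} to (E1) which is the identity on the outer terms. So it is bijective for thin $Q$. By naturality of $a$, $j$ and $R$, the map $\Psi_F$ is well defined and has the stated compatibilities.

If $\Psi_F(x)=0$, then $R(x)=0$, so $x=j(c)$, and $c=0$ by \eqref{eq:L}. Given $y\in L_\Lambda(M)$, Lemma \ref{lem:periods} and (E1) provide $x$ with $R(x)=d_Cy$. By \eqref{eq:L}, the difference $y-\Psi_F(x)$ lies in the image of $\Psi_F\circ j$.
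\end{proof}

For thin $Q$ we have $\Omega^{n-1}_G(Q)_0=d_C\Omega_G^{n-2}(Q)$, because $\rho$ is injective. Hence
\[\fatH^n_G(M,0)\cong L_0(M)=\A^{n-1}_G(M).\]
The inclusion $\mathcal D_0\subset\mathcal D_\Z$ thus extends $a$ to a map $\A^{n-1}_G(M)\to\fatH_G^n(M,\Z)$.

\begin{defn}
A $G$-manifold $M$ \emph{has the Cartan hexagon in degree $n$} if the natural map $\Omega^{n-1}_G(M)/d_C\Omega^{n-2}_G(M)\to\A^{n-1}_G(M)$ is bijective and $I\colon\fatH^n_G(M,\Z)\to H^n_G(M,\Z)$ is surjective.
\end{defn}

In this language, the main theorem of \cite{KT} states that for compact $G$ every $G$-manifold has the Cartan hexagon.

\begin{theorem}\label{thm:hexagon}
For every Lie group $G$ and every $G$-manifold $M$, the diagram \eqref{eq:hexagon} commutes, and its upper row, lower row and diagonals are exact. An integral class lies in the image of $I$ if and only if its image in $H^n_G(M,\C)$ lies in the image of $\rho$. If the action is proper, then $M$ has the Cartan hexagon in every degree.
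\end{theorem}
\begin{proof}
Identify $\A^{n-1}_G(M)$ with $\fatH^n_G(M,0)$. Commutativity is read off from the formulas for $I$, $R$ and $j$. The lower row is the Bockstein sequence. The upper row and the rising diagonal are exact by (E1) for $\Lambda=0$ and $\Lambda=\Z$, respectively. The falling diagonal is part of the long exact sequence of $0\to\mathcal D_0\to\mathcal D_\Z\to\underline\Z\to0$. An integral cocycle $z$ extends to a triple $(z,\omega,h)$ exactly when it is cohomologous in $\mathcal C^{\bullet,*}$ to a closed Cartan form. This describes the image of $I$.

If the action is proper, then $\rho$ is bijective by Proposition \ref{prop:proper}. So $I$ is surjective. Moreover, the natural map from
\[0\to H^{n-1}(\Omega_G(M))\to\Omega^{n-1}_G(M)/d_C\Omega^{n-2}_G(M)\to d_C\Omega^{n-1}_G(M)\to0\]
to the sequence (E1) for $\Lambda=0$ is bijective on the outer terms, hence in the middle.
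\end{proof}

\subsection{Uniqueness}
To handle the map $I$ we need an equivariant version of \cite[Fact 1.1]{SS}.

\begin{lemma}\label{lem:operations}
Every natural additive endomorphism $\varepsilon$ of $H^n_G(-,\Z)$ on principal $G$-manifolds is multiplication by an integer.
\end{lemma}
\begin{proof}
Let $m$ be the integer by which $\varepsilon$ acts on $H^n_G(G\times S^n,\Z)=\Z$. Let $P$ be principal, $X=P/G$ and $c\in H^n(X,\Z)$. Take $Z$ as in Lemma \ref{lem:approx} with $r>\dim X+n$, let $G$ act trivially on it, and let $\kappa\in H^n(Z,\Z)$ be the pullback of the universal class. There is a smooth map $u\colon X\to Z$ with $u^*\kappa=c$. There is also an $(n+1)$-connected smooth map $s\colon S^n\to Z$ such that $s^*\kappa$ is a generator. Hence $H^n_G(P\times Z,\Z)\cong H^n(X\times S^n,\Z)$, and we can write
\[\varepsilon(1\times\kappa)=b\times1+l\times\kappa,\qquad b\in H^n(X,\Z),\quad l\in H^0(X,\Z).\]
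Restriction to $P\times\{z\}$ gives $b=\varepsilon(0)=0$. For $x\in P$, pulling back along $G\times S^n\to P\times Z$, $(g,y)\mapsto(gx,s(y))$, gives $l(\pi(x))=m$. Pulling back along $(\id,u\circ\pi)\colon P\to P\times Z$ now gives $\varepsilon(c)=mc$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $G$ be any Lie group and $F$ a differential extension on $\mathcal M$ with coefficients in $\Z$. There is exactly one natural transformation $\Phi\colon F\to\fatH^n_G(-,\Z)$ with $\Phi\circ a=a$. It is an isomorphism and commutes with $j$ and $R$.

If $I'\colon F\to H^n_G(-,\Z)$ is a natural homomorphism such that $I'\circ a=0$ and $I'(x)$ has complex image $\rho[R(x)]$ for all $x$, then $I'=I\circ\Phi$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:limit}, $\Phi=\Psi_{\fatH}^{-1}\circ\Psi_F$ is a natural isomorphism commuting with $a$, $j$ and $R$. Any natural transformation commuting with $a$ agrees with $\Phi$ on thin $G$-manifolds, where $a$ is surjective. It then agrees with $\Phi$ everywhere, because $\Psi_{\fatH}$ is injective.

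For the last claim, identify $F$ with $\fatH_G^n(-,\Z)$. On principal $G$-manifolds, $I$ is the cokernel of $a$ by Theorem \ref{thm:hexagon}. So there $I'=mI$ for an integer $m$, by Lemma \ref{lem:operations}. Comparing complex images on $G\times S^n$ shows $m=1$. By \eqref{eq:approx}, the equality $I'=I$ follows for all $M$.
\end{proof}

\begin{remark}
For compact $G$, conditions (E1) and (E2) are part of the character diagram of \cite[Theorem 1.1(A)]{Redden}. That diagram alone therefore characterizes Redden's functor and identifies it with the one of Kübel and Thom.
\end{remark}

\subsection{The necessity of properness}
It is well known that de Rham's theorem can fail on non-Hausdorff manifolds. We will construct a Hausdorff $G$-manifold whose quotient is a non-Hausdorff surface, and whose gluing data record all the ways of going to infinity in $G$.

Let $K_0$ be a compact symmetric neighborhood of $e\in G$. Choose a maximal family of elements $g_k$ such that the sets $g_kK_0$ are pairwise disjoint. Comparing left Haar measures shows that a compact set contains only finitely many $g_k$. So we may index the family by a set of positive integers $k$. By maximality,
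\begin{equation}\label{eq:net}
G=\bigcup_kg_kK,\qquad K=K_0^2.
\end{equation}

Let $J$ be the open interval $(1,2)$. Let $T_1$ and $T_2$ be two copies of $G\times J\times\R$, on which $G$ acts by left translation in the first factor. The intervals $4^{-k}J$ are pairwise disjoint. Define $T=T_1\cup T_2$ by the identifications
\begin{equation}\label{eq:glue}
T_1\ni(g,\,s,\,4^{-k}t)\ \sim\ (gg_k^{-1},\,t,\,4^{-k}s)\in T_2\qquad(g\in G,\ s,t\in J)
\end{equation}
for all indices $k$.

\begin{lemma}
The space $T$ is a $G$-manifold of dimension $\dim G+2$, and the action is free.
\end{lemma}
\begin{proof}
The gluing map is an equivariant diffeomorphism between invariant open sets. Only the Hausdorff property needs proof, and it holds if the graph of the gluing map is closed in $T_1\times T_2$. Suppose that $(h_i,s_i,4^{-k_i}t_i)$ converges in $T_1$ and $(h_ig_{k_i}^{-1},t_i,4^{-k_i}s_i)$ converges in $T_2$. Then $g_{k_i}$ converges in $G$, so after passing to a subsequence $k_i$ is constant. Convergence in $T_1$ shows that $s_i$ converges in $J$, and convergence in $T_2$ shows that $t_i$ converges in $J$. So the two limits are identified by \eqref{eq:glue}.
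\end{proof}

Let $\nu\in H^0_G(T_1\cap T_2,\Z)$ be the function with value $k$ on the $k$-th piece of \eqref{eq:glue}. Let $\tau=\delta\nu\in H^1_G(T,\Z)$, where $\delta$ is the connecting map of the Mayer--Vietoris sequence. Let $\Sigma=(S^1)^{n-1}$, with trivial action and with a generator $v\in H^{n-1}(\Sigma,\Z)$, and put
\[T^{(n)}=T\times\Sigma,\qquad\tau^{(n)}=\tau\times v\in H^n_G(T^{(n)},\Z).\]
We use the same letters for the pullbacks of these classes to products with $M$.

\begin{prop}\label{prop:converse}
If the image of $\tau^{(n)}$ in $H^n_G(M\times T^{(n)},\C)$ is represented by a closed Cartan form, then $G$ acts properly on $M$.
\end{prop}
\begin{proof}
Let $\omega$ be such a form. Put $N=M\times T$ and $N_i=M\times T_i$. Choose an $n$-connected $E$ as in Lemma \ref{lem:approx} and put $X=(E\times N)/G$.

\emph{Step 1: Reduction to degree one.} By \eqref{eq:decomp} we have $\pr^*\omega=\pi^*\eta+d_C\gamma$, where $\eta$ is a closed form on $X\times\Sigma$ with class $\pr^*\tau\times v$. The action on $\Sigma$ is trivial, so integration over $\Sigma$ preserves Cartan forms and commutes with $d_C$, $\pr^*$ and $\pi^*$. Thus $\omega'=\int_\Sigma\omega\in\Omega^1_G(N)$ is closed and $\pr^*\rho[\omega']=[\int_\Sigma\eta]=\pm\pr^*\tau$. By \eqref{eq:approx}, $\rho[\omega']=\pm\tau$.

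\emph{Step 2: Two invariant functions.} Each $N_i$ is principal, and $\tau$ vanishes on it. By Proposition \ref{prop:proper}, $\omega'|_{N_i}=df_i$ for an invariant smooth function $f_i$. The difference $f_1-f_2$ is locally constant on $N_1\cap N_2$, and
\[\delta(f_1-f_2)=\pm\rho[\omega'].\]
Indeed, the pullbacks of $\omega'$ and $f_i$ along $\pr$ descend to the quotients. On $X$ the formula is the usual one for the de Rham Mayer--Vietoris sequence, and \eqref{eq:basic} and \eqref{eq:approx} transfer it to $N$.

After changing the sign of both $f_i$ if necessary, $f_1-f_2-\nu$ lies in the kernel of $\delta$. By exactness it is the difference of two locally constant invariant functions, defined on $N_1$ and $N_2$. Subtracting these from the $f_i$, we may assume
\[f_1-f_2=\nu\qquad\text{on }N_1\cap N_2.\]

\emph{Step 3: Properness.} Let $z_k=(e,\frac32,4^{-k}\cdot\frac32)\in G\times J\times\R$. By \eqref{eq:glue}, the point $(x,z_k)\in N_1$ is identified with $g_k^{-1}\cdot(g_kx,z_k)\in N_2$. As $f_2$ is invariant,
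\begin{equation}\label{eq:bound}
f_1(x,z_k)-f_2(g_kx,z_k)=k\qquad\text{for all $x\in M$ and all $k$.}
\end{equation}
Let $B\subset M$ be compact. The functions $|f_1|$ and $|f_2|$ are bounded by a constant $b$ on the compact subset $KB\times\{e\}\times\{\frac32\}\times[0,1]$ of $N_1$ and $N_2$, respectively. Suppose that $x$ and $gx$ both lie in $B$. By \eqref{eq:net}, write $g=g_kc$ with $c\in K$. Then $cx$ and $g_k(cx)$ lie in $KB$, and \eqref{eq:bound} gives $k\leq2b$. Hence the closed set $\{g\mid gB\cap B\neq\emptyset\}$ lies in the compact set $\bigcup_{k\leq2b}g_kK$. So the action is proper.
\end{proof}

\begin{theorem}\label{thm:converse}
Let $G$ be a Lie group, $M$ a $G$-manifold and $n\geq1$. The following are equivalent.
\begin{enumerate}
\item The action on $M$ is proper.
\item Every $G$-manifold which maps to $M$ has the Cartan hexagon in every degree.
\item The product $M\times T^{(n)}$ has the Cartan hexagon in degree $n$.
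\item The class $\tau^{(n)}\in H^n_G(M\times T^{(n)},\Z)$ lies in the image of $I$.
\end{enumerate}
In particular, all $G$-manifolds have the Cartan hexagon in degree $n$ if and only if $G$ is compact.
\end{theorem}
\begin{proof}
Theorem \ref{thm:hexagon} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) is immediate. If $\tau^{(n)}=I(x)$, then $R(x)$ represents its complex image, so Proposition \ref{prop:converse} gives (1). For the last statement, note that the action on a point is proper exactly when $G$ is compact.
\end{proof}

\begin{remark}
No other definition of the middle group avoids this obstruction. Proposition \ref{prop:converse} concerns only the corners of the diagram. It rules out any surjective $I$ which makes the right-hand square commute.
\end{remark}

\section{Equivariant differential characteristic classes}\label{sec:char}

Let $n$ be even. Let $\mathsf P$ be an invariant polynomial of degree $n/2$ on $\mathfrak{gl}_r(\C)$ whose Chern--Weil class is the image of $c\in H^n(BGL_r(\C),\Z)$. An invariant connection $\nabla$ on a $G$-vector bundle $\mathcal E\to M$ of rank $r$ has a curvature $R^\nabla$ and a moment map $\mu^\nabla$. The form of Berline and Vergne,
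\[\omega(\nabla)=\mathsf P(R^\nabla+\mu^\nabla)\in\Omega^n_G(M),\]
is closed and natural (see \cite[Section 7.1]{BGV}). If $\nabla$ is pulled back from the quotient of a principal $G$-manifold, then $\mu^\nabla=0$ and $\omega(\nabla)$ is the pullback of the ordinary characteristic form.

Integrating the form of the affine path from $\nabla_0$ to $\nabla_1$ over $[0,1]$ gives the transgression $\widetilde\omega(\nabla_1,\nabla_0)$. Stokes' theorem on the interval and on the triangle shows
\begin{gather*}
d_C\widetilde\omega(\nabla_1,\nabla_0)=\omega(\nabla_1)-\omega(\nabla_0),\\
\widetilde\omega(\nabla_2,\nabla_1)+\widetilde\omega(\nabla_1,\nabla_0)\equiv\widetilde\omega(\nabla_2,\nabla_0)\quad\text{modulo exact forms.}
\end{gather*}

For the trivial group there is the natural Cheeger--Simons class $\hat c_{\mathrm{CS}}(\nabla)$; see \cite{CS} and \cite[Section 3]{Bunke}. It has curvature $\omega(\nabla)$ and integral class $c(\mathcal E)$, and it satisfies
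\[\hat c_{\mathrm{CS}}(\nabla_1)-\hat c_{\mathrm{CS}}(\nabla_0)=a(\widetilde\omega(\nabla_1,\nabla_0)).\]
Equivariant versions for compact groups are constructed in \cite[Section 4]{KT} and in \cite{Redden}. The next theorem needs no hypothesis on the group or the action.

\begin{theorem}
For every Lie group $G$ there is a unique natural assignment $(\mathcal E,\nabla)\mapsto\hat c(\nabla)\in\fatH^n_G(M,\Z)$ such that $R(\hat c(\nabla))=\omega(\nabla)$, and such that $\hat c(\pi^*\overline\nabla)=\pi^*\hat c_{\mathrm{CS}}(\overline\nabla)$ for connections $\overline\nabla$ over quotients of principal $G$-manifolds. Moreover, $I(\hat c(\nabla))=c(EG\times_G\mathcal E)$.
\end{theorem}
\begin{proof}
Over a principal $G$-manifold, $\mathcal E$ is the pullback of $\mathcal E/G$. Choose a connection $\overline\nabla$ on $\mathcal E/G$ and put
\begin{equation}\label{eq:char}
\hat c(\nabla)=\pi^*\hat c_{\mathrm{CS}}(\overline\nabla)+a(\widetilde\omega(\nabla,\pi^*\overline\nabla)).
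\end{equation}
By the formulas above, this is independent of $\overline\nabla$, hence natural, and it has the required values of $R$ and $I$. Theorem \ref{thm:limit} gives $\fatH^n_G(M,\Z)=\tlim\fatH^n_G(Q,\Z)$. So the assignment has a unique natural extension to all $M$. The values of $R$ and $I$ can be checked on $E\times M$, since $\pr^*$ is injective on forms and, by \eqref{eq:approx}, on cohomology.

It remains to see that \eqref{eq:char} is forced on a thin $Q$. Every class on $\R\times Q$ has the form $x=a(\alpha)$. Since $a$ vanishes on exact forms,
\[i_1^*x-i_0^*x=a\Big(\int_{[0,1]}d_C\alpha\Big)=a\Big(\int_{[0,1]}R(x)\Big).\]
Applied to the class of the affine path from $\pi^*\overline\nabla$ to $\nabla$, this is \eqref{eq:char}.
\end{proof}

\section{Examples for equivariant differential cohomology}\label{sec:examples}

\subsection{The hyperbolic plane}
The group $G=SL_2(\R)$ acts properly on $M=G/SO(2)$, and $H^*_G(M,\Z)=H^*(BSO(2),\Z)$ is a polynomial ring on a class of degree two. With $\mathfrak p=\g/\mathfrak{so}(2)$ we have
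\[\Omega^*_G(M)=\big(S^*(\g^\vee)\otimes\textstyle\bigwedge^*\mathfrak p^\vee\big)^{SO(2)}.\]
So $\Omega^1_G(M)=0$, and $\Omega^2_G(M)\cong\C^2$ is spanned by the area form and its moment map. Theorem \ref{thm:hexagon} gives
\[\fatH^2_G(M,\Z)\cong\Z,\qquad\fatH^3_G(M,\Z)\cong\Omega^2_G(M)/\Omega^2_G(M)_\Z\cong\C/\Z\oplus\C.\]
The restriction to $\fatH^3_{SO(2)}(pt,\Z)=\C/\Z$ has kernel $\C$, given by the multiples of the area form. Thus, unlike Borel cohomology, the refinement is not recovered by restricting to the compact stabilizer.

\subsection{Actions on a point}
Each of the two conditions in the definition of the Cartan hexagon can fail. For $G=\Z$, the map $I$ is not surjective in degree one, as we saw in the introduction.

For $G=\R$ we have $\Omega^*_G(pt)=\C[u]$ with $u$ of degree two, while $BG$ is contractible. The upper row of \eqref{eq:hexagon} gives $\A^1_G(pt)\cong\C$, although $\Omega^1_G(pt)=0$. A generator is easy to write down. Every principal $\R$-manifold $Q$ has an equivariant map $t\colon Q\to\R$, which is unique up to adding an invariant function. The forms $dt$ are therefore compatible modulo exact Cartan forms, and $d_C(dt)=\pm u$.

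Finally, let $G=\Z/2*\Z/2$ be the infinite dihedral group. Its classifying space $\R P^\infty\vee\R P^\infty$ has the complex cohomology of a point, so $\rho$ is bijective for $M=pt$. By the proof of Theorem \ref{thm:hexagon}, the point has the Cartan hexagon in every degree, although the action is not proper. The factor $T^{(n)}$ in Theorem \ref{thm:converse} can therefore not be omitted.

\end{document}
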